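# Active Learning of Deterministic Timed Automata with Optimal Dependence on the Number of Clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that learns a deterministic timed automaton (DTA) from ordinary membership and equivalence queries. Its running time is polynomial in $2^{|C|}$, $N$, the alphabet size and the counterexample size. Here $C$ is the set of clocks and $N$ is the index of Waga's Nerode-style congruence. The previous query bound was exponential in $N$. In terms of the target automaton, the dependence on the number of locations drops from exponential to polynomial, and the dependence on the number of clocks from doubly to singly exponential. We also prove that the factor $2^{O(|C|)}$ cannot be replaced by $2^{o(|C|)}$ for learners whose hypotheses are bounded in terms of the target. If one-way functions exist, no learner at all runs in time polynomial in $N$ and the counterexample size.

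## 1 Introduction

In *active automata learning*, a learner identifies an unknown language by questioning a teacher. A *membership query* asks whether a word is in the language. An *equivalence query* proposes an automaton and receives a counterexample if it is wrong. Angluin's L\* algorithm [3] learns a regular language in time polynomial in the index of Nerode's congruence and the length of the counterexamples.

Timed automata [1] add clocks to finite automata. They are harder to learn because the learner sees neither the clocks nor their resets. Waga [27] extended L\* to DTAs with any number of clocks, using a Nerode-style congruence on sets of timed words. Let $N$ be its index. Waga's algorithm makes polynomially many queries in $N$ to a *smart* teacher, who classifies a whole set of timed words at once. With a *normal* teacher, who classifies one word at a time, the bound is exponential in $N$. This leaves the question of whether a normal teacher also permits a polynomial bound.

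**Contributions.** We show that the cost of a normal teacher is a factor exponential in the number of clocks, and that this factor is necessary. The table compares the upper bounds.

| Dependence on | Queries in [27], normal teacher | Running time here |
|---|---|---|
| the index $N$ | exponential | polynomial in $N$ and $2^{\lvert C\rvert}$ |
| the number of locations | exponential | polynomial |
| the largest constant, for fixed $\lvert C\rvert$ | exponential | polynomial |
| the number of clocks | doubly exponential | singly exponential |

Our learner does not guess resets. It records only those instants that have been shown to affect acceptance, which we call *memorable*.

**Example 1.** Suppose that $b$ must occur exactly one time unit after $a$. If $a$ occurred at time $0.3$ and it is now $0.7$, then $1.3$ is memorable. Two membership queries show this, one with $b$ at $1.3$ and one with $b$ slightly later.

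The difficulty is to compare two prefixes before all their memorable instants are known. A suffix can be interleaved with the unrecorded instants of a prefix in exponentially many ways. We always use one fixed interleaving. This gives a *projection* of the residual language that can be evaluated by a single query. Projections are compatible with reading further input, and there are few of them.

Our results are as follows.

- We learn DTAs within the bounds above (Theorem 13 and Corollary 14). To our knowledge, polynomial time with a normal teacher is new even for one clock and unary constants.
- We prove that $2^{o(|C|)}N^{O(1)}$ is impossible, and that the base 2 in our bound on the hypotheses is optimal (Theorem 15(1) and (2)). These results are unconditional.
- Assuming one-way functions, we rule out polynomial time without restricting the hypotheses (Theorem 15(3)).

**Related work.** The closest work is [27]. Event-recording automata, whose resets are determined by the input, are learned in [14]. When resets are hidden, the algorithms of [2, 28] for one clock and of [25] for several clocks are exponential in the worst case. Classification trees [24] and canonical one-clock automata [11] have been studied more recently. For nominal automata over equality [20], Zhou [29] gives an $n^{O(k)}$ query bound for $n$ orbits and dimension $k$, without a time bound. Fujinami's learner [12] makes polynomially many equivalence queries but factorially many membership queries.

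Several of our tools are known. Timed automorphisms, orbits of residuals and least supports come from [7, 8, 9]. Memorable values come from [6], and they are discovered from counterexamples in register automata learning [10, 17]. Our counterexample analysis adapts that of Rivest and Schapire [22].

The lower bounds use the majority adversary of [4, 16] and Rabin's fingerprints [21]. As in Angluin and Kharitonov [5], the target is built so that membership queries reveal almost nothing. We achieve this by hiding data in the choice of events at which clocks are reset. The negative result of [26] is different in nature: it concerns identification from data and rests on exponentially long distinguishing words.

## 2 Preliminaries

### 2.1 Timed words and timed automata

A *timed word* over a finite alphabet $\Sigma$ is a sequence $(t_0;(a_1,t_1),\dots,(a_j,t_j);t_{j+1})$ with real timestamps $t_0\le\dots\le t_{j+1}$. It starts at $t_0$, has the events $(a_i,t_i)$, and ends at $t_{j+1}$. The concatenation $uv$ is defined when $v$ starts where $u$ ends. For a set $R$ of words, $R(v)\in\{0,1\}$ denotes membership.

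**Definition 2 (DTA).** A DTA has a finite set $L$ of locations, an initial location, a finite set $C$ of clocks, and finitely many edges. An edge carries

- a label in $\Sigma\cup\{\varepsilon\}$;
- a guard, which is a conjunction of comparisons of clocks with natural numbers;
- an update, which sets each clock to $0$ or to the old value of some clock.

Edges with the same source and label have disjoint guards. The guard of a *silent* edge, one labeled $\varepsilon$, contains an equation. Each location has an acceptance condition, which is a finite disjunction of guards. A DTA is *plain* if it has no silent edges and its updates only reset clocks or leave them unchanged.

All clocks are $0$ at the start. A silent edge is taken at the first instant, strictly after the previous edge or the start, at which its guard holds. It precedes any event at that instant. A word is accepted if every event finds an enabled edge and the acceptance condition holds at the end. Silent edges and clock copies also occur in [19, 27].

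Let $K$ be the largest constant. A *region* is a location together with an Alur–Dill class of clock valuations. There are at most $|L|\,|C|!\,2^{|C|}(2K+2)^{|C|}$ regions [1].

### 2.2 Automorphisms and residuals

An *automorphism* is an increasing bijection $\pi$ of $\mathbb R$ with $\pi(t+1)=\pi(t)+1$. It acts on words through their timestamps, and it preserves comparisons of time differences with integers. Hence the language of a DTA is *invariant*, that is, closed under automorphisms.

Let $X$ be finite. Any increasing map on $X+\mathbb Z$ that commutes with $t\mapsto t+1$ extends piecewise linearly to an automorphism. In particular, we can *normalize* a word by making the fractional parts of its timestamps equally spaced.

A *future at $t$* is a set of words starting at $t$. The *residual* $u^{-1}\mathcal L=\{v\mid uv\in\mathcal L\}$ is a future at the end time of $u$. For invariant $\mathcal L$, let $n(\mathcal L)$ be the number of residuals, taken with their times, up to automorphism. For a DTA $H$, we write $n(H)$ for this number for its language.

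We recall the index $N$ of [27] in these terms. A *simple elementary language* is an orbit of words under automorphisms. A *renaming equation* is a conjunction of equations, each equating the time since an event or the start in one word with such a time in another word. Two simple elementary languages are equivalent if some renaming equation relates every word of either to a word of the other, and related words have the same residual up to translation. The number of classes is $N$.

### 2.3 Active learning

Learners are deterministic, submit DTAs as hypotheses, and stop when an equivalence query succeeds. They know only $\Sigma$. Timestamps in queries and answers are rational. The *size* of a word or DTA is its length in bits. Complexity bounds must hold at every moment, with $m\ge1$ bounding the size of the counterexamples received so far.

Counting queries alone is not sufficient. The halving algorithm [18] makes few equivalence queries by submitting the product of all remaining candidates, which is enormous. We therefore also measure time and hypothesis size.

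## 3 Memorable instants and projections of residuals

A *frame at $t$* is a set $F=X+\mathbb Z$ with $X$ finite and $t\in X$. Its *marks* are its points in $(t,t+1)$. Its *gaps* are the connected components of $\mathbb R\setminus F$. Any two frames with equally many marks, taken with their times, are related by an automorphism.

Let $\mathrm{ph}(w)$ be the set of timestamps of $w$ plus $\mathbb Z$. We call a class $\mu+\mathbb Z$ a *phase*. A frame $F$ *supports* a future $R$ if $\pi R=R$ for every automorphism $\pi$ that fixes $F$ pointwise. For example, $\mathrm{ph}(u)$ supports $u^{-1}\mathcal L$. All futures below have a supporting frame.

**Definition 3 (memorable point).** Let $R$ be a future at $t$. A point $\mu\in(t,t+1)$ is *memorable* for $R$ if there are a word $y$ and a direction such that every sufficiently small shift of the timestamps of $y$ in $\mu+\mathbb Z$ in that direction changes $R(y)$. We call $y$, with the direction, a *witness*.

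A memorable point belongs to every supporting frame $X$. Indeed, a small shift of a phase outside $X$ is realized by an automorphism fixing $X$. For the same reason, a shift is sufficiently small once it is shorter than the distance from $\mu$ to the other points of $X\cup\mathrm{ph}(y)$.

**Lemma 4.** Let $G\subseteq F$ be frames at $t$, and let $F$ support $R$. Suppose that $R(y)\ne R(\sigma y)$, where $\sigma$ fixes $G$ pointwise. Then some mark of $F$ outside $G$ is memorable for $R$. Such a mark and a witness, which is an automorphic image of $y$, can be found in polynomial time with $O(\log(s+2))$ evaluations of $R$. Here $s$ is the number of events of $y$ plus the number of marks of $F$.

The proofs of Lemma 4, Proposition 5 and Lemma 7 are in Appendix A. By Lemma 4, the frame whose marks are exactly the memorable points supports $R$. Let $k(\mathcal L)$ be the largest number of memorable points of a residual of $\mathcal L$.

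**Proposition 5.** If $\mathcal L$ is invariant and $n=n(\mathcal L)$ is finite, then $k(\mathcal L)<n\le N$. If a DTA with $\rho$ reachable regions recognizes $\mathcal L$, then $k(\mathcal L)\le|C|$ and $n\le\rho+1$. If this DTA is plain, then $N\le\rho+1$.

We now define the fixed interleaving. Write $v\lhd_F X$ if, within each gap of $F$, every point of $\mathrm{ph}(v)$ is smaller than every point of $X$. Any word can be brought into this position by an automorphism fixing $F$.

**Definition 6 (projection).** Let $X$ support the future $R$ at $t$, and let $F$ be a frame at $t$. The *projection* $R{\downarrow}F$ is the unique future supported by $F$ that agrees with $R$ on all words $v\lhd_F X$.

This is well defined. Suppose that $\sigma$ fixes $F$ and that $v,\sigma v\lhd_F X$. The map that equals $\sigma$ on $\mathrm{ph}(v)$ and the identity on $F\cup X$ is increasing, so it extends to an automorphism. Hence $R(v)=R(\sigma v)$. Enlarging $X$ does not change the result, so the projection is independent of $X$. It also commutes with automorphisms.

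For example, let $R$ say that the next event occurs before $\xi$, and let $F$ have one mark $\mu>\xi$. Then $R{\downarrow}F$ says that the next event occurs before $\mu$. Thus a projection can have memorable points that $R$ lacks. Part (c) below limits this effect.

**Lemma 7.** Let $X$ support $R$, and let $G\subseteq F$ be frames at the time of $R$.

- (a) $(R{\downarrow}F){\downarrow}G=R{\downarrow}G$.
- (b) If $x\lhd_F X$, then $x^{-1}(R{\downarrow}F)=(x^{-1}R){\downarrow}(F\cup\mathrm{ph}(x))$.
- (c) If $\mu$ is memorable for $R{\downarrow}F$, then $R$ has a memorable point in $(\mu^-,\mu]$, where $\mu^-$ is the point of $F$ preceding $\mu$.

Fix an invariant target $\mathcal L$ with $n=n(\mathcal L)$ finite, and put $k=k(\mathcal L)$. A *framed prefix* is a pair $(u,F)$, where $F$ is a frame at the end time $t$ of $u$. Put
$$[\![u,F]\!]=(u^{-1}\mathcal L){\downarrow}F .$$
One membership query evaluates this future on any word $v$: move $v$ so that $v\lhd_F\mathrm{ph}(u)$, and ask about $uv$.

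The *type* of $(u,F)$ is the orbit of $(t,u^{-1}\mathcal L,F)$. We call $(u,F)$ *exact* if all its marks are memorable for $u^{-1}\mathcal L$. We call it *tight* if, for every mark $\mu$, the interval $(\mu^-,\mu]$ contains a memorable point of $u^{-1}\mathcal L$.

**Lemma 8.** There are at most $2^kn$ exact types and at most $3^kn$ tight types. A tight framed prefix has at most $k$ marks.

*Proof.* Fix a residual with memorable points $\xi_1<\dots<\xi_j$, and put $\xi_{j+1}=t+1$. An exact frame chooses a subset of $\{\xi_1,\dots,\xi_j\}$. A tight frame has no mark before $\xi_1$ and at most one in each $[\xi_i,\xi_{i+1})$. That mark is absent, equal to $\xi_i$, or in the interior. Frames with the same choices are related by an automorphism that fixes $t$ and all $\xi_i$, and hence fixes the residual. ∎

## 4 Active learning of deterministic timed automata

### 4.1 Steps

Let $F$ be a frame at $t$, and let $t^+$ be its next point after $t$. There are $|\Sigma|+2$ kinds of *steps* from $(t,F)$.

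- For $a\in\Sigma$, the $a$-step is the word of duration zero with the single event $(a,t)$.
- The *jump* is the word without events from $t$ to $t^+$.
- A *drift* is a word without events from $t$ to a time in $(t,t^+)$.

Two steps of the same kind, from frames with equally many marks, are related by an automorphism that also matches the frames. This automorphism is uniquely determined on $F\cup\mathrm{ph}(x)$, where $x$ is the step from $(t,F)$.

### 4.2 Timed observation table

A *test* is a pair $(v,F')$, where $F'$ is a frame at the start of $v$. It applies to a framed prefix $(u,F)$ with the same number of marks. Its *outcome* is $[\![u,F]\!](\pi v)$, where $\pi$ maps $F'$ and its time to $F$ and its time. The choice of $\pi$ is immaterial, since $F$ supports $[\![u,F]\!]$.

Given a set $E$ of tests, the *row* of $(u,F)$ consists of its number of marks and the outcomes of the applicable tests. The row depends only on the type.

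**Definition 9 (timed observation table).** A table consists of a finite set $E$ of tests and a finite set $Q$ of framed prefixes with pairwise distinct rows, called *states*. The set $Q$ contains $q_0$, the empty word at time $0$ with the frame $\mathbb Z$. For each state $q=(u_q,F_q)$ and each kind $\alpha$ of step, the table also stores:

- an $\alpha$-step $x_{q,\alpha}\lhd_{F_q}\mathrm{ph}(u_q)$ from the end of $u_q$ with frame $F_q$;
- a frame $G_{q,\alpha}\subseteq F_{q,\alpha}:=F_q\cup\mathrm{ph}(x_{q,\alpha})$ at the end of this step;
- for each mark of $G_{q,\alpha}$, a witness that it is memorable for $S_{q,\alpha}:=x_{q,\alpha}^{-1}[\![q]\!]$.

The *successor* $\mathrm{succ}(q,\alpha)$ is the framed prefix $(u_qx_{q,\alpha},G_{q,\alpha})$.

The condition on $x_{q,\alpha}$ restricts only drifts, and it holds for every sufficiently short drift. When $q$ is created, each $G_{q,\alpha}$ has no marks. By Lemma 7(b) and (a),
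$$S_{q,\alpha}=[\![u_qx_{q,\alpha},F_{q,\alpha}]\!],\qquad [\![\mathrm{succ}(q,\alpha)]\!]=S_{q,\alpha}{\downarrow}G_{q,\alpha}. \tag{1}$$
The first equation and Lemma 7(c) show that **every successor is tight**.

The table is *closed* if every successor has the row of some state. We denote that state by $\delta(q,\alpha)$. To close a table, we repeatedly add to $Q$ a copy of a successor with a new row. States are never changed or removed.

A closed table defines a transition system. A *configuration* is a triple $c=(q,t,F)$, where $F$ is a frame at $t$ with as many marks as $F_q$. Let $[\![c]\!]$ be the image of $[\![q]\!]$ under an automorphism that maps $F_q$ and its time to $F$ and $t$. The initial configuration is $c_0=(q_0,0,\mathbb Z)$. Thus $[\![c_0]\!]$ consists of the words of $\mathcal L$ that start at $0$.

Let $x$ be an $\alpha$-step from $(t,F)$ ending at $t'$, and let $\pi$ map $(F_q,x_{q,\alpha})$ to $(F,x)$. Then
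$$(q,t,F)\xrightarrow{x}(\delta(q,\alpha),\,t',\,\pi G_{q,\alpha}).$$
A *path* is a sequence of such transitions from $c_0$. The *run* on a word is the path that cuts each delay into as many jumps as possible, followed by at most one drift. The hypothesis accepts the word if the last state $q$ of its run has $u_q\in\mathcal L$.

**Lemma 10.** Suppose that $s$ states are reachable under $\delta$. The hypothesis is recognized by a DTA $H$ with $s$ locations, at most $k+1$ clocks, and constants at most $1$. It can be built in polynomial time, and $n(H)\le2s$.

*Proof.* The locations are the reachable states. In a configuration $(q,t,F)$ with marks $\mu_1<\dots<\mu_j$, the clock $z_0$ measures the time since $t$, and $z_i$ measures the time since $\mu_i-1$.

The jump is a silent edge with guard $z_1=1$, or $z_0=1$ if $j=0$. An event $a$ leads to $\delta(q,a)$ if $z_0=0$, and to $\delta(\delta(q,\mathrm{drift}),a)$ if $z_0>0$. Acceptance makes the same case distinction. In each case the new marks are among $\mu_1,\dots,\mu_j,t+1$. So the update copies the corresponding clocks and resets $z_0$.

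Up to automorphism, a residual of $H$ is determined by the location and by whether $z_0=0$. ∎

### 4.3 Counterexample analysis

A *discrepancy* is a path $c_0\xrightarrow{x_1}\cdots\xrightarrow{x_j}c_j$ together with a word $v$ such that
$$\mathcal L(x_1\cdots x_jv)\ne[\![c_j]\!](v).$$
A counterexample, translated to start at $0$, gives a discrepancy: take its run and the empty word $v$.

**Lemma 11 (refinement).** Given a discrepancy for a closed table, we can either add a mark with its witness to some $G_{q,\alpha}$, or add a test that gives some successor a new row.

*Proof.* Let $\beta_i=[\![c_i]\!](x_{i+1}\cdots x_jv)$. Each $\beta_i$ costs one membership query, and $\beta_0\ne\beta_j$. Binary search finds an $i$ with $\beta_{i-1}\ne\beta_i$.

Let $q$ be the state of $c_{i-1}$ and $\alpha$ the kind of $x_i$. Write $S=S_{q,\alpha}$, $G=G_{q,\alpha}$ and $q'=\delta(q,\alpha)$. Let $\pi$ be the automorphism in the definition of this transition, and put $y=\pi^{-1}(x_{i+1}\cdots x_jv)$. Then $\beta_{i-1}=S(y)$, and $\beta_i$ is the outcome of the test $(y,G)$ on $q'$.

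Choose $\sigma$ fixing $G$ with $\sigma y\lhd_G F_{q,\alpha}$. By (1), the outcome of $(y,G)$ on $\mathrm{succ}(q,\alpha)$ is $S(\sigma y)$.

If $S(\sigma y)\ne S(y)$, Lemma 4 finds a memorable point of $S$ in $F_{q,\alpha}\setminus G$. We add its phase to $G$.

Otherwise the test $(y,G)$ separates $\mathrm{succ}(q,\alpha)$ from $q'$, and we add it to $E$. The successor's row already differed from those of all other states, so its row is now new. ∎

### 4.4 Auditing a hypothesis

Lemmas 8 and 11 already yield a learner with at most $3^kn$ states. One further check brings the hypotheses down to $2^kn$ locations.

**Lemma 12 (audit).** Consider a path with word $w$ that ends in $c=(q,t,F)$. With $O(|E|+k+1)$ membership queries, we either find a discrepancy or establish that $(w,F)$ is exact and has the row of $q$.

*Proof.* This is trivial for the empty path. Otherwise let $c'\xrightarrow{x}c$ be the last transition.

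Move each applicable test to the frame $F$ so that its word satisfies $v\lhd_F\mathrm{ph}(w)$. Its outcome on $(w,F)$ is $\mathcal L(wv)$, and its outcome on $q$ is $[\![c]\!](v)$. If these differ, we have a discrepancy.

For each mark $\mu$ of $F$, the stored witness, transported to this transition, is a witness $y$ for $x^{-1}[\![c']\!]$. Let $y'$ be its shift by an amount sufficiently small for both this future and $w^{-1}\mathcal L$. If $\mathcal L(wy)\ne\mathcal L(wy')$, then $\mu$ is memorable for $w^{-1}\mathcal L$. Otherwise, since $[\![c']\!](xy)\ne[\![c']\!](xy')$, one of $xy$ and $xy'$ forms a discrepancy with the path to $c'$. ∎

### 4.5 The learning algorithm and its complexity

**Algorithm 1.**

1. Start with $Q=\{q_0\}$ and $E=\emptyset$.
2. Close the table.
3. Audit a shortest path to each reachable state. If a discrepancy is found, apply Lemma 11 and go to 2.
4. Submit the DTA $H$ of Lemma 10. If it is correct, return it. Otherwise apply Lemma 11 to the counterexample and go to 2.

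**Theorem 13.** Let $\mathcal L$ be invariant with $n=n(\mathcal L)$ finite, and let $k=k(\mathcal L)$. Put
$$D=3^kn,\qquad \Lambda=(|\Sigma|+2)(k+1)D .$$
Algorithm 1 returns a DTA for $\mathcal L$ after at most $\Lambda$ equivalence queries and $O(\Lambda(D^2+m+\log\Lambda))$ membership queries. It runs in time polynomial in $D$, $|\Sigma|$ and $m$. Every submitted hypothesis $H$ has at most $2^kn$ locations and $k+1$ clocks, and satisfies $n(H)\le2^{k+1}n$.

*Proof.* **Termination.** All states are tight, and their types are distinct because their rows are. Hence $|Q|\le D$ by Lemma 8, and closing always terminates. Each added test forces a new state, so $|E|<D$. Each $G_{q,\alpha}$ receives at most $k$ marks. There are therefore fewer than $\Lambda$ refinements. The algorithm stops only at a successful equivalence query.

**Hypotheses.** When step 4 is reached, each reachable state has the row of an exact framed prefix. So there are at most $2^kn$ reachable states, and Lemma 10 applies.

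**Queries.** Each test is evaluated at most once on each state and each successor, since a successor's number of marks only increases. This takes $O(|\Sigma|D^2)$ queries. The audits in one round take $O(D^2)$.

The run on a counterexample has at most $(k+1)2^{O(m)}$ steps, and an audited path has fewer than $D$. Each new test word or witness is an automorphic image of one of two things: a suffix of a counterexample, or an older test word or witness preceded by fewer than $D$ steps. Hence these words have $O(m+\Lambda D)$ events and duration $2^{O(m)}+O(\Lambda D)$. The two binary searches of a refinement thus take $O(m+\log\Lambda)$ queries.

**Time.** Each $u_q$ consists of fewer than $D$ steps. We normalize words together with their frames when storing them, so all stored objects and queries have polynomial size.

It remains to compute the $i$-th configuration of a run, whose delays may be exponentially long. During consecutive jumps, frames only shrink and the current time remains in the frame. Modulo integer translation, the configuration therefore repeats within $D(k+1)^2$ jumps. After that, whole periods can be skipped by integer division. ∎

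**Corollary 14.** A DTA can be learned with a normal teacher in time $(2^{|C|}N|\Sigma|m)^{O(1)}$, and also in time
$$(|C|+K+2)^{O(|C|)}\,(|L|\,|\Sigma|\,m)^{O(1)} .$$
If the target is plain, the second bound can be achieved using only plain hypotheses.

The first two claims follow from Theorem 13 and Proposition 5. The last is proved in Appendix B.

## 5 Lower bounds

**Theorem 15.** The following hold even for plain targets over a fixed alphabet with constants at most $1$.

1. No learner has both hypotheses of size $2^{o(|C|)}N^{O(1)}$ and queries of total size $2^{o(|C|)}(Nm)^{O(1)}$. Moreover, for some $\epsilon>0$, no learner has both hypotheses of size $O(2^{N^\epsilon})$ and queries of total size $O(2^{N^\epsilon})\,m^{O(1)}$.
2. For every $\epsilon\in(0,1)$, no learner makes $2^{O(|C|)}(Nm)^{O(1)}$ queries while all its hypotheses satisfy $n(H)\le(2-\epsilon)^{|C|}(Nm)^{O(1)}$.
3. If one-way functions exist, no learner runs in time polynomial in $N$, $m$ and the size of the target.

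Algorithm 1 meets the first pair of bounds in (1) with $O(|C|)$ in place of $o(|C|)$. It meets the bounds in (2) with $\epsilon=0$.

### 5.1 Hiding a memory in clock resets

Let $\Gamma$ be a family of $h$-element subsets of $\{1,\dots,b\}$ such that $|I\setminus I'|\ge d$ for distinct $I,I'\in\Gamma$.

A *queue machine* $B$ over $A=\{0,1,\bar0,\bar1\}$ has a finite set $P$ of control states and initial cells $\gamma_1,\dots,\gamma_r\in\Gamma$. In step $j$ it reads a letter $x_j$ and the cell $\gamma_j$. From these and its control state it computes a new control state and the cell $\gamma_{r+j}$. It accepts according to its final control state. We group its steps into *passes* of $r$ steps, each of which rewrites the whole memory.

Fix $M\ge2$. A *write block* consists of $T=h+(h+1)bM$ events labeled $\mathsf w$. Its positions are indexed, in lexicographic order, by

- the *public* triples $(g,0,0)$ with $1\le g\le h$;
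- the triples $(g,i,s)$ with $0\le g\le h$, $1\le i\le b$ and $1\le s\le M$.

An *echo block* consists of $h$ events labeled $\mathsf e$. A timed word is *well formed with input* $x_1\cdots x_\ell$ if its start time and event times strictly increase and its labels are
$$(\mathsf w^T)^r\ \ \mathsf e^hx_1\mathsf w^T\ \cdots\ \mathsf e^hx_\ell\mathsf w^T .$$
It is *honest* if, for each $j\le\ell$, the events of the $j$-th echo block occur exactly one time unit after the public events of the $j$-th write block. For $Z\subseteq A^*$, let $\mathrm{enc}(Z)$ be the set of honest words with input in $Z$.

Every input has a *standard* honest word. Put $\tau=1/(2r-1)$. Place the $i$-th event of write block $j$ at $2j\tau+i\tau/(T+1)$, and place $x_j$ at $2(j+r)\tau$. The $j$-th echo block then falls between write block $j+r-1$ and $x_j$, as required.

**Lemma 16.** For each $\theta\in\{1,\dots,M\}^b$ there is a plain DTA $\mathcal A_{B,\theta}$ with $rb+1$ clocks and constants at most $1$ such that:

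- (a) its size and its index $N$ are at most $(|P|\,|\Gamma|\,rbM)^{O(1)}$;
- (b) it accepts an honest word exactly when $B$ accepts the input;
- (c) any fixed word that is not honest is accepted with probability at most $M^{-d}$ over a uniformly random $\theta$.

*Proof.* **Construction.** One clock $z$ is reset at every event, and all guards require $z>0$. The other clocks form $r$ banks of $b$ clocks. Write block $j$ stores the cell $I=\gamma_j$ in bank $j\bmod r$ as follows. With $g_i=|I\cap\{1,\dots,i\}|$, the $i$-th clock of the bank is reset at position
$$(g_i,0,0)\ \text{ if } i\in I,\qquad (g_i,i,\theta_i)\ \text{ if } i\notin I .$$
These positions increase with $i$. The clocks reset at the public positions are exactly those indexed by $I$.

At each event of echo block $j$, the guard requires that some clock of bank $j\bmod r$ equal $1$, that the earlier clocks of the bank exceed $1$, and that the later ones be below $1$. The location records the index of this clock. The recorded indices must form an initial part of a member of $\Gamma$, and otherwise there is no edge. After the block, the automaton reads $x_j$ and performs a step of $B$ on the recorded cell. It accepts at the end of write block $r+\ell$, for any $\ell\ge0$, if the control state is accepting.

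On an honest word the recorded cell is $\gamma_j$. This gives (b).

**Proof of (a).** A location stores the control state, a cell or an initial part of one, the bank, the position in the block, and whether the first $r$ blocks are finished. This bounds the size.

The bank clocks are reset in a fixed cyclic order at distinct times. So the location determines the order of all clock values, except for whether $z$ equals the youngest bank clock. A reachable region is then determined by this bit, by whether $z=0$, and by the place of $1$ in the order. Each location thus has $O(rb)$ reachable regions. Proposition 5 bounds $N$.

**Proof of (c).** Only well-formed words are accepted. Let $j$ be the first dishonest echo block, which is determined by the word alone. If the word is accepted, this block repeats a set $Y$ of $h$ positions of write block $j$ one time unit later. The set $Y$ is also determined by the word, and it is not the public set.

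Acceptance requires that $Y$ consist of reset positions whose clock indices form some $I'\in\Gamma$. Necessarily $I'\ne\gamma_j$. So $Y$ contains at least $d$ nonpublic positions $(g,i,s)$ with distinct $i$, and each must satisfy $s=\theta_i$. This has probability at most $M^{-d}$. ∎

We use two choices of parameters, with $r\to\infty$. In both, $|\Gamma|$ is a power of $4$.

*Sparse parameters.* Take $b=4r$, $h=d=r$ and $M=2$, and let $\Gamma$ consist of four disjoint sets. If $|P|=r^{O(1)}$, then $N=r^{O(1)}$.

*Dense parameters.* Take $b=2r^3$, $h=b/2$, $d=r^2$ and $M=2^b$. Choose $\Gamma$ greedily. Each chosen set excludes at most $\sum_{i<d}\binom hi^2\le b^{2d}$ sets, so we obtain at least $2^b/b^{2d+1}$ sets. Round this number down to a power of $4$. Then $|C|=2r^4+1$. If $|P|\le(r|\Gamma|)^{O(1)}$, we have
$$N,\,T\le2^{o(|C|)},\qquad |\Gamma|^r=2^{(1-o(1))|C|},\qquad M^d=2^{\omega(|C|)} . \tag{2}$$

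### 5.2 Unconditional lower bounds

**Lemma 17.** Let $Z\subseteq A^*$. Suppose that $(x_i,y_i)_{i\in J}$ are pairs of nonempty words of length at most $\ell$, with $x_jy_i\in Z$ exactly when $i=j$. Then every DTA $H$ with $n(H)<|J|$ differs from $\mathrm{enc}(Z)$ on a word of size $(\ell rT)^{O(1)}$.

*Proof.* Split the standard word for $x_iy_i$ as $u_iv_i$, at the end of the write block that follows the last letter of $x_i$. If $H$ rejects one of these words, we are done. Otherwise choose $i\ne j$ and $\pi$ that maps the residual of $H$ after $u_i$ to its residual after $u_j$. Then $H$ accepts $u_j\cdot\pi v_i$, whose letters from $A$ spell $x_jy_i\notin Z$. Normalizing this word gives the size bound. ∎

In the next two proofs, a simulated teacher answers according to $\mathrm{enc}(Z)$, using the counterexamples of Lemma 17. Each answer asserts the membership or nonmembership of one word. If all these assertions hold for a target, the simulation is a legitimate interaction for that target.

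*Proof of Theorem 15(2).* Use the dense parameters. Put $\ell=r\log_2|\Gamma|$ and $Z=\{xx\mid x\in\{0,1\}^\ell\}$. A queue machine with $O(\ell)$ control states recognizes $Z$. It stores one bit per cell in each of the first $\log_2|\Gamma|$ passes, and compares these bits with the input in the remaining passes.

By Lemma 17 and (2), every hypothesis with $n(H)<|\Gamma|^r$ has a counterexample of size $m_0=2^{o(|C|)}$. Suppose that a learner satisfies the stated bounds. For large $r$ and $m\le m_0$, these bounds give $n(H)<|\Gamma|^r$ and at most $U=2^{O(|C|)}$ queries.

Run the learner against the simulated teacher until it violates one of these two bounds. It cannot finish earlier, because no equivalence query succeeds. At most $U$ answers have been given, and $UM^{-d}<1$. By Lemma 16, they are all correct for some $\mathcal A_{B,\theta}$. The learner violates its bounds on that target. ∎

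*Proof of Theorem 15(1).* Let $Z$ consist of the words $a_1^r\cdots a_j^r$, with $a_i\in A$, such that the unbarred and the barred letters of $a_1\cdots a_j$ spell the same bit string.

A DTA $H$ of size at most $S$ has $2^{O(S^2)}$ regions, so $n(H)\le2^{O(S^2)}$. Apply Lemma 17 to all bit strings of a suitable length $O(S^2)$ and their barred copies, with each letter repeated $r$ times. This shows that $H$ differs from $\mathrm{enc}(Z)$ on a word of size at most $m_0=(SrT)^{O(1)}$.

We approximate $Z$ by fingerprinting. Identify $\Gamma$ with $\mathbb F^2$ for a finite field $\mathbb F$. Let $f=Y^r+\sum_{i<r}f_iY^i$ be irreducible over $\mathbb F$. The cells of a machine $B_f$ hold the coefficients of two polynomials of degree less than $r$, lowest degree first. Both polynomials are initially $1$.

The machine checks that each pass reads $r$ copies of one letter. On the bit $\beta$ it replaces the first polynomial $s$ by $(Ys+\beta)\bmod f$. On $\bar\beta$ it does the same to the second polynomial. The new $i$-th coefficient is
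$$s_{i-1}-s_{r-1}f_i,\qquad\text{where } s_{-1}=\beta .$$
To compute it, the control remembers the previous cell read and the last cell written in the previous pass. The machine accepts between passes if the two polynomials are equal. Thus $|P|=O(r|\Gamma|^2)$.

Every word of $Z$ is accepted. A word of length $\ell$ outside $Z$ is accepted only if $f$ divides a certain nonzero polynomial of degree at most $\ell$. At most $\ell/r$ choices of $f$ do so. There are at least $|\mathbb F|^r/(2r)$ monic irreducible polynomials of degree $r$ [23]. Therefore, for random $f$ and $\theta$, the automaton $\mathcal A_{B_f,\theta}$ disagrees with $\mathrm{enc}(Z)$ on a given word of size $\ell$ with probability at most
$$M^{-d}+2\ell\,|\Gamma|^{-r/2}.$$

Suppose that, on these targets, a learner uses hypotheses of size at most $S$, and queries of total size at most $U$ when $m\le m_0$. Simulate it until it violates one of these bounds. The answers given so far concern at most $U$ words, of total size at most $U(m_0+1)$. Hence they are all correct for some target, provided that
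$$UM^{-d}+2U(m_0+1)|\Gamma|^{-r/2}<1 . \tag{3}$$
In that case we have a contradiction.

For the first claim, use the dense parameters. Then $S$, $m_0$ and $U$ are $2^{o(|C|)}$, and (3) follows from (2).

For the second claim, use the sparse parameters. Then $N\le r^c$ for a constant $c$, and $M^d=|\Gamma|^{r/2}=2^r$. With $\epsilon=1/(2c)$, the quantities $S$, $m_0$ and $U$ are $2^{O(\sqrt r)}$, so (3) holds again. ∎

### 5.3 Unrestricted hypotheses

Theorem 15(1) does not cover a learner whose hypotheses grow with the counterexamples. For this case we use the following known result [13, 15]. If one-way functions exist, there are polynomial-time computable functions $f_\kappa:\{0,1\}^\lambda\to\{0,1\}$ such that, for a random key $\kappa$, no polynomial-time oracle algorithm distinguishes $f_\kappa$ from a random function with nonnegligible advantage.

*Proof of Theorem 15(3).* Take a circuit of fan-in two for $(\kappa,x)\mapsto f_\kappa(x)$, with $r=\lambda^{O(1)}$ nodes and $r\ge\lambda$. Use the sparse parameters.

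A queue machine $B_\kappa$ has one cell per node, in topological order, and initially holds the key. Its first pass loads $x$, and each later pass evaluates one gate. With polynomially many control states, it recognizes $Z_{f_\kappa}$, where
$$Z_g=\{x0^{\ell-\lambda}\mid g(x)=1\}$$
and $\ell=\lambda^{O(1)}$ is its number of steps. The targets $\mathcal A_{B_\kappa,\theta}$ have polynomial size and index.

Suppose that a learner runs in polynomial time. Let $U=\lambda^{O(1)}$ bound its time on these targets when all counterexamples are standard words with inputs of length $\ell$. Given an oracle $g$, we run the learner for $U$ steps as follows.

- Answer membership queries according to $\mathrm{enc}(Z_g)$.
- On an equivalence query, take $\lambda$ inputs $x$ on which $g$ has not yet been queried. Compare the hypothesis with $g(x)$ on their standard words. If there is an error, return that word. If there is none, stop and *accept*.

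Otherwise we reject. The simulation takes polynomial time. Indeed, the timestamps of a standard word lie on a grid of polynomial size, and a DTA takes at most one silent edge at each grid point and none elsewhere.

If $g$ is random, we accept with probability at most $U2^{-\lambda}$.

Now let $g=f_\kappa$, and suppose that we reject. The simulation does not depend on $\theta$, and $U2^{-r}<1$. By Lemma 16, all our answers are correct for some $\mathcal A_{B_\kappa,\theta}$. The learner then fails to finish within $U$ steps on this target, a contradiction. So we always accept, and we have distinguished $f_\kappa$ from a random function. ∎

## 6 Conclusions and future work

With a normal teacher, DTAs can be learned in time polynomial in the Nerode-style index up to a factor $2^{O(|C|)}$. For learners whose hypotheses are bounded in terms of the target, this factor is necessary.

Several questions remain. We determine the optimal base of the exponential for the number of residual orbits of the hypotheses, but not for the running time. Our bound on equivalence queries alone is larger than the bound $N$ of [27], and it would be useful to combine the two. Theorem 15(3) is conditional. Our running time is polynomial in $K$ rather than in $\log K$. Finally, we have not implemented the algorithm.

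## References

1. R. Alur, D. Dill. A theory of timed automata. *Theor. Comput. Sci.* 126, 1994.
2. J. An, M. Chen, B. Zhan, N. Zhan, M. Zhang. Learning one-clock timed automata. TACAS 2020.
3. D. Angluin. Learning regular sets from queries and counterexamples. *Inf. Comput.* 75, 1987.
4. D. Angluin. Negative results for equivalence queries. *Mach. Learn.* 5, 1990.
5. D. Angluin, M. Kharitonov. When won't membership queries help? *J. Comput. Syst. Sci.* 50, 1995.
6. M. Benedikt, C. Ley, G. Puppis. What you must remember when processing data words. AMW 2010.
7. M. Bojańczyk, B. Klin, S. Lasota. Automata theory in nominal sets. *LMCS* 10(3), 2014.
8. M. Bojańczyk, S. Lasota. A machine-independent characterization of timed languages. ICALP 2012.
9. L. Clemente, S. Lasota, R. Piórkowski. Determinisability of register and timed automata. *LMCS* 18(2), 2022.
10. S. Dierl, P. Fiterau-Brostean, F. Howar, B. Jonsson, K. Sagonas, F. Tåquist. Scalable tree-based register automata learning. TACAS 2024.
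11. K. Doveri, P. Ganty, B. Srivathsan. A Myhill-Nerode characterization and active learning for one-clock timed automata. arXiv:2601.15104, 2026.
12. H. Fujinami. Efficient nominal automata computation with strong nominal sets. arXiv:2611.22327, 2026.
13. O. Goldreich, S. Goldwasser, S. Micali. How to construct random functions. *J. ACM* 33, 1986.
14. O. Grinchtein, B. Jonsson, M. Leucker. Learning of event-recording automata. *Theor. Comput. Sci.* 411, 2010.
15. J. Håstad, R. Impagliazzo, L. Levin, M. Luby. A pseudorandom generator from any one-way function. *SIAM J. Comput.* 28, 1999.
16. L. Hellerstein, K. Pillaipakkamnatt, V. Raghavan, D. Wilkins. How many queries are needed to learn? *J. ACM* 43, 1996.
17. F. Howar, B. Steffen, B. Jonsson, S. Cassel. Inferring canonical register automata. VMCAI 2012.
18. N. Littlestone. Learning quickly when irrelevant attributes abound. *Mach. Learn.* 2, 1988.
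19. O. Maler, A. Pnueli. On recognizable timed languages. FoSSaCS 2004.
20. J. Moerman, M. Sammartino, A. Silva, B. Klin, M. Szynwelski. Learning nominal automata. POPL 2017.
21. M. Rabin. Fingerprinting by random polynomials. Technical report, Harvard University, 1981.
22. R. Rivest, R. Schapire. Inference of finite automata using homing sequences. *Inf. Comput.* 103, 1993.
23. V. Shoup. *A Computational Introduction to Number Theory and Algebra*, 2nd ed., Chapter 19. Cambridge University Press, 2009.
24. Y. Teng, H. Chen, J. Mi, M. Zhang, J. An, N. Zhan. Active learning of deterministic timed automata via timed classification tree.
25. Y. Teng, M. Zhang, J. An. Learning deterministic multi-clock timed automata. arXiv:2404.07823, 2024.
26. S. Verwer, M. de Weerdt, C. Witteveen. The efficiency of identifying timed automata and the power of clocks. *Inf. Comput.* 209, 2011.
27. M. Waga. Active learning of deterministic timed automata with Myhill-Nerode style characterization. CAV 2023; arXiv:2305.17742.
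28. R. Xu, J. An, B. Zhan. Active learning of one-clock timed automata using constraint solving. ATVA 2022.
29. K. Zhou. Query learning bounds for advice and nominal automata. arXiv:2409.10822, 2024.

## A Omitted proofs

### A.1 Proof of Lemma 4

Choose an image $y^*$ of $y$, under an automorphism fixing $G$, with
$$y^*\lhd_G F\cup\mathrm{ph}(y)\cup\mathrm{ph}(\sigma y).$$
One of $y$ and $\sigma y$ differs from $y^*$ in membership in $R$. By symmetry, suppose it is $y$.

Transform $y$ into $y^*$ by sliding its phases outside $G$ to the left, one at a time, in the order of their representatives in $(t,t+1)$. A sliding phase never meets $G$ or another phase of the word. Since $F$ supports $R$, membership is constant while the sliding phase stays in one gap of $F$.

Record one word for each point of $F$ and each gap of $F$ that the sliding phase visits. This gives $O((s+2)^2)$ words, and the first and last differ in membership. Binary search finds two consecutive words that differ. In one of them the sliding phase is at a mark $\mu\in F\setminus G$, and in the other it is in an adjacent gap. The former word, with the direction of that gap, is a witness for $\mu$. ∎

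### A.2 Proof of Proposition 5

The residual of the empty word has no memorable points. Appending one event or one delay adds at most one, because the old supporting frame together with the new end time supports the new residual. So every number from $0$ to $k(\mathcal L)$ occurs as the number of memorable points of a residual. This gives $k(\mathcal L)<n$.

The residuals of the words in one simple elementary language lie in one orbit. Equivalent simple elementary languages give the same orbit. Hence $n\le N$.

Suppose that a DTA reaches a configuration at time $t$. The residual is determined by the location and the values of the clocks that do not exceed $K$. It is supported by the frame generated by $t$ and the instants at which these clocks had value $0$. Thus $k(\mathcal L)\le|C|$. For two configurations in the same region, an automorphism matches these instants, and hence the residuals. Words without a run have the empty residual. Thus $n\le\rho+1$.

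In a plain DTA, every clock value is the time since an event or the start. Consider two simple elementary languages that reach the same region. Take the renaming equation that equates their clock values not exceeding $K$. The automorphisms just described provide a related word for every word of either language, and related words have the same residual up to translation. Languages without a run are equivalent through the empty conjunction. Thus $N\le\rho+1$. ∎

### A.3 Proof of Lemma 7

We use the following fact. Two futures supported by $F$ are equal if, for some frame $X'$, they agree on all $v\lhd_F X'$.

(a) Let $v\lhd_G F\cup X$. Then $v\lhd_G F$, $v\lhd_F X$ and $v\lhd_G X$. Therefore
$$((R{\downarrow}F){\downarrow}G)(v)=(R{\downarrow}F)(v)=R(v)=(R{\downarrow}G)(v).$$
Both futures in the claim are supported by $G$, so they are equal.

(b) Put $F'=F\cup\mathrm{ph}(x)$. Both sides are supported by $F'$, and $x^{-1}R$ is supported by $X\cup\mathrm{ph}(x)$. Let $v\lhd_{F'}X\cup\mathrm{ph}(x)$.

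Within a gap of $F$, all points of $X$ lie in the last gap of $F'$, because $x\lhd_F X$. They therefore follow all points of $\mathrm{ph}(v)$ in that gap of $F$. Hence $xv\lhd_F X$, and both sides take the value $R(xv)$ on $v$.

(c) Take for $X$ the frame of memorable points of $R$. Suppose that $X$ misses $(\mu^-,\mu]$, and put $G=F\setminus(\mu+\mathbb Z)$. In the gap of $G$ that contains $\mu$, all points of $X$ lie to the right of $\mu$. Thus $v\lhd_F X$ implies $v\lhd_G X$.

So $R{\downarrow}F$ and $R{\downarrow}G$ agree on all $v\lhd_F X$. Both are supported by $F$, so they are equal. Then $G$ supports $R{\downarrow}F$, and $\mu$ is not memorable for it. ∎

## B Plain hypotheses

We prove the last claim of Corollary 14. Let the target be plain. In this appendix the start counts as an event, and we consider only paths that are initial parts of runs.

On such a path, every mark lies in the phase of an earlier event. Its *age* is the time since the last event in that phase. The proof of Proposition 5 shows two facts about the target.

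- A memorable point has age less than $K$.
- Extending a fixed word by any delay greater than $K$ gives the same residual up to automorphism.

The learner keeps an integer $J$, initially $1$. Before each equivalence query it checks two conditions.

- (A) Every mark on every such path has age less than $J$.
- (B) If jumps lead from an event to a state $q$ at least $J$ time units later, then $\delta(q,\mathrm{jump})=\delta(q,\mathrm{drift})=q$.

If (A) fails, it audits an offending path. This gives a discrepancy or a memorable point of age at least $J$, which shows that $J<K$.

If (A) holds and (B) fails, then $q$ and its offending successor state have no marks and have different rows. The learner audits both paths. This gives a discrepancy, or two residuals in different orbits after delays of at least $J$, which shows that $J\le K$.

The learner refines the table if it finds a discrepancy, and otherwise increases $J$. Hence $J\le K+1$ throughout.

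**Checking the conditions.** The *summary* of a path ending in an event consists of its state and the integer parts of the ages of its marks. Up to automorphism, the summary determines the configuration and the last event time in each of its phases. While (A) holds, there are at most $DJ^k$ summaries. We explore them by breadth-first search. From each summary, we follow jumps until $J$ time units have passed, examining the drifts and events on the way, and then check (B). This decides both conditions and produces offending paths, in time polynomial in $D(J+1)^{k+1}$ and $|\Sigma|$.

**The plain DTA.** Suppose that both conditions hold. A location is a summary together with an assignment of distinct clocks to the phases of its frame. Each assigned clock was reset at the last event in its phase. Let $z$ be the clock reset at the most recent event.

One guard is $z\ge J+1$. In this case (A) and (B) determine the state reached by the delay, and that state has no marks. Every other guard has $z<J+1$ and specifies, for each assigned clock, the integer or open unit interval containing its value. This locates the current time among the points of the frame. It therefore determines the jumps and drift of the delay, and the summary after the next event.

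At that event we reset a clock not assigned to any remaining mark. Thus $k+1$ clocks suffice. The acceptance conditions use the same guards.

This plain DTA recognizes the same language as $H$. Its size is polynomial in $D(J+1)^{k+1}(k+1)!$ and $|\Sigma|$. There are still fewer than $\Lambda$ refinements, and each lengthens the stored words by at most a polynomial in these quantities and $m$. The time analysis of Theorem 13 and Proposition 5 now give the claimed bound. ∎
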